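\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
  \begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}

\title{Minor-universal graphs without a $K_5$ or $K_{3,3}$ minor:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos proved that some countable $K_5$-minor-free graph contains all others as minors, and likewise for $K_{3,3}$. We give one short proof of both statements. It needs neither the universal planar graph of Diestel and K\"uhn nor the infinite clique-sum theorem of K\v{r}\'{\i}\v{z} and Thomas, but only Wagner's theorems for finite graphs and the compactness of planarity. The theorem of Diestel and K\"uhn is a by-product.
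\end{abstract}

\section{Introduction}

We write $H<G$ if $H$ is a minor of $G$. A \emph{$<$-universal element} of a graph class is a member of the class that has every member as a minor. With subgraphs in place of minors, the countable planar graphs have no universal element \cite{Pach}, and neither do the countable $K_5$-minor-free graphs \cite{DHV}. Diestel and K\"uhn \cite{DK} constructed a $<$-universal countable planar graph, and asked what happens if only $K_5$ is forbidden. The answer was found by Georgakopoulos:

\begin{theorem}[\cite{Geo}]\label{main}
Let $F$ be $K_5$ or $K_{3,3}$. There is a countable $F$-minor-free graph $U$ such that $G<U$ for every countable $F$-minor-free graph $G$.
\end{theorem}

The proof in \cite{Geo} rests on two theorems about infinite graphs: that of Diestel and K\"uhn, and the extension of Wagner's clique-sum decompositions by K\v{r}\'{\i}\v{z} and Thomas \cite{KT}. They do not fit together directly, because a triangle along which two planar pieces are glued may become a long cycle when the pieces are found as minors. To repair this, the universal planar graph is redrawn with room around its vertices and edges and is fattened by a layer of triangles, and each $K_3$ minor is then linked to one of these. Kontogeorgiou \cite{Kon} later shortened the proof of the planar theorem, using tools from \cite{Geo} to reduce to sub-cubic graphs and Menger's theorem to route paths.

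Our proof uses none of this. In Section~\ref{sec planar} we build a planar graph by drawing all small ways of filling a face on top of each other, and repeating. The paths we need are then present by definition, degrees play no role, and facial triangles are represented by triangles automatically. In Section~\ref{sec prime} we find the planar pieces of an infinite graph directly from Wagner's finite theorems. Section~\ref{sec U} glues the pieces together, by one argument for both choices of $F$ and all kinds of attachment.

Several ideas are borrowed. The plan of pasting copies of a planar graph along cliques in all possible ways is that of \cite{Geo}, which draws on Mohar's tree amalgamations \cite{Moh}. Reserving a region of the host graph for each face of a growing subgraph is the strategy of \cite{DK,Kon}. Section~\ref{sec prime} adapts classical arguments on prime decompositions that go back to Halin \cite{Hal}; see \cite{DieDec}. The thesis of Milolidakis \cite{Mil} also offers a simplification of the $K_5$ case. We have not been able to consult it; as we recall it, it too works with minors in which cliques are represented by cliques, and we claim no novelty for that notion. What we believe to be new is the construction of Section~\ref{sec planar}, and the direct route to Theorem~\ref{main} that it opens.

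\section{Preliminaries}

Throughout, $(F,k)$ is either $(K_5,3)$ or $(K_{3,3},2)$. Thus $F$ is non-planar and $(k+1)$-connected.

\subsection{Graphs}

Graphs are simple and countable, and our terminology is that of \cite{Die}. For a vertex set $Z$, we write $N(Z)$ for the set of vertices outside $Z$ with a neighbour in $Z$. We call $Z$ \emph{connected} if it is non-empty and induces a connected graph. A \emph{small clique} is a set of at most $k$ pairwise adjacent vertices, possibly empty. If $G_1\cap G_2$ is a complete graph, then $G_1\cup G_2$ arises by \emph{pasting} $G_1$ and $G_2$ along it; no edges are deleted.

\subsection{Embeddings}

Plane graphs are drawn in the sphere. We use the basic facts about finite plane graphs freely \cite[Chapter~2]{MT}: both sides of a cycle are discs, drawings can be made polygonal, and every face $f$ of a 2-connected plane graph is bounded by a cycle $\partial f$. We also use the following well-known consequence of K\"onig's lemma.

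\begin{theorem}[\cite{DS}]\label{DS}
A countable graph is planar if all its finite subgraphs are.
\end{theorem}

\subsection{Minors}

A \emph{model} of $H$ in $G$ is a family $M=(M_v)_{v\in V(H)}$ of disjoint connected \emph{branch sets} in $G$, with an $M_u$--$M_v$ edge for each $uv\in E(H)$. So $H<G$ means that a model exists. A \emph{lift} of a subgraph $X\subseteq H$ is a copy of $X$ in $G$ in which the copy of each vertex $v$ lies in $M_v$. Cliques with at most two vertices always have lifts. We call $M$ \emph{tight} if every small clique of $H$ has one. A model $M'$ of a supergraph of $H$ \emph{extends} $M$ if $M_v\subseteq M'_v$ for all $v\in V(H)$. Extensions preserve lifts, and the union of a chain of models is a model of the union of the graphs.

Any $F$ minor of a graph appears in a finite subgraph. Hence by adding edges one at a time we can make any $F$-minor-free graph \emph{edge-maximal}, meaning that it is still $F$-minor-free but any further edge creates an $F$ minor.

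\begin{observation}\label{paste}
Pasting two $F$-minor-free graphs $G_1,G_2$ along a small clique $S$ yields an $F$-minor-free graph.
\end{observation}
\begin{proof}
At most $k$ branch sets of a model of $F$ meet $S$. As $F$ is $(k+1)$-connected, the others lie on one side, say in $G_1-S$. Since $S$ is a clique, intersecting all branch sets with $V(G_1)$ gives a model of $F$ in $G_1$.
\end{proof}

Wagner's theorems provide a converse. See \cite{Wag5} or \cite[Theorem~7.3.4]{Die} for $K_5$, and \cite{Wag33} for $K_{3,3}$.

\begin{theorem}[Wagner]\label{Wagner}
Every finite edge-maximal $F$-minor-free graph can be built from planar graphs and graphs with at most $8$ vertices by repeatedly pasting along small cliques.
\end{theorem}

\section{A planar graph in which faces have lifts}\label{sec planar}

Here we construct the planar ingredient of $U$.

\begin{proposition}\label{planar}
There is a countable planar graph $P$ with the following property. If $G_1\subseteq G_2\subseteq\dots$ are finite 2-connected plane graphs, each drawing extending the previous one, then $\bigcup_n G_n$ has a model in $P$ in which every face boundary of every $G_n$ has a lift.
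\end{proposition}

We do not know in advance how $G_{n+1}$ will fill a face of $G_n$, so we draw all candidates at once. It does no harm that they cross each other, as only one of them will be used.

Let $C$ be a cycle bounding a closed disc. Draw a finite graph $H\supseteq C$ in this disc so that each face in the disc is bounded by a cycle. In each of these faces add a new vertex, its \emph{centre}, and join it to all vertices on the boundary of the face. The resulting graph, with its centres marked, is a \emph{patch} on $C$. Its \emph{size} is the number of its vertices outside $C$. Up to isomorphisms that fix $C$ pointwise and preserve the marking, there are finitely many patches on $C$ of each size.

\begin{definition}\label{def P}
Given $\ell\ge3$, we define finite plane graphs $P_0\subseteq P_1\subseteq\dots$ with polygonal edges. Some faces of $P_n$, each bounded by a cycle, are called its \emph{holes}. Let $P_0$ be a cycle of length $\ell$, with both faces as holes. To obtain $P_{n+1}$ from $P_n$, do the following in each hole $h$.
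\begin{enumerate}
\item[(i)] Draw in $h$ one copy of each patch on $\partial h$ of size at most $n+1$. Each drawing is crossing-free, and they are in general position: inside $h$, different drawings meet only in finitely many crossings of edges. Make every crossing a vertex, and subdivide new edges if necessary to avoid parallel edges.
\item[(ii)] Truncate each centre $c$. That is, take a tiny square around $c$, erase its interior, and turn its boundary into a cycle whose vertices are the points where the edges at $c$ meet it.
\end{enumerate}
The interiors of these squares are the holes of $P_{n+1}$. Let $P^\ell:=\bigcup_n P_n$, and let $P$ be the disjoint union of the graphs $P^\ell$, $\ell\ge3$.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{planar}]
The graph $P$ is countable, and it is planar by Theorem~\ref{DS}. Let $G_0$ be a cycle in $G_1$, and let $\ell$ be its length. For a face $f$ of $G_n$, the part of $G_{n+1}$ in the closure of $f$ becomes a patch $J_f$ on $\partial f$ when we add centres. If $G_{n+1}=G_n$, then $J_f$ has size 1. So by repeating terms of the sequence $(G_n)$, which postpones each proper step as long as we like, we may assume that $J_f$ always has size at most $n+1$.

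We construct models of $G_n$ in $P_n\subseteq P^\ell$, each extending the previous one, such that
\claim{holes}{the faces $f$ of $G_n$ are assigned distinct holes $h_f$ of $P_n$, where $\partial h_f$ is a lift of $\partial f$.}
Their union is then the desired model. For $n=0$, identify $G_0$ with $P_0$.

Assume \eqref{holes} for $n$, and let $f$ be a face of $G_n$. The lift identifies $J_f$ with a patch on $\partial h_f$, so $J_f$ was drawn in $h_f$ in step (i). Each edge of $J_f$ not on $\partial h_f$ has become a path in $P_{n+1}$; for an edge $vc$ with $c$ a centre, this path ends on the square around $c$. Extend the model as follows.
\begin{itemize}
\item Each vertex of $G_{n+1}$ inside $f$ receives its copy in $h_f$ as a branch set.
\item For each edge of $G_{n+1}$ inside $f$, add the inner vertices of its path to the branch set of one of its ends.
\item For each edge $vc$ with $c$ a centre, add its whole path to the branch set of $v$.
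\end{itemize}
The drawing of $J_f$ has no crossings, and the holes $h_f$ are disjoint from each other and from $P_n$. So doing this for every $f$ yields a model of $G_{n+1}$ in $P_{n+1}$.

Each face $g$ of $G_{n+1}$ lies in a face $f$ of $G_n$, and has its own centre $c$ in $J_f$. Let $h_g$ be the hole made by truncating $c$. As $c$ and $\partial g$ form a wheel, the edges at $c$ leave $c$ in the cyclic order of $\partial g$. Hence $\partial h_g$ is a lift of $\partial g$, which proves \eqref{holes} for $n+1$.
\end{proof}

\section{Prime pieces of edge-maximal graphs}\label{sec prime}

In this section $G$ is a countable edge-maximal $F$-minor-free graph. A finite set $A\subseteq V(G)$ is \emph{prime} if $G[A]-S$ has at most one component for every small clique $S\subseteq A$. A set $B\subseteq V(G)$ is \emph{locally prime} if each finite subset of $B$ lies in a finite prime subset of $B$.

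Let $Q$ be the disjoint union of $P$ and one copy of each finite $F$-minor-free graph. Then $Q$ is countable and $F$-minor-free. We show that locally prime sets fit into $Q$, and then that there are enough of them.

\begin{lemma}\label{tight}
If $B$ is locally prime, then $G[B]$ has a tight model in $Q$.
\end{lemma}
\begin{proof}
If $B$ is finite, then $Q$ contains a copy of $G[B]$. Otherwise, $B$ is the union of finite prime sets $B_1\subseteq B_2\subseteq\dots$ with more than $8$ vertices each. The graphs $G_n:=G[B_n]$ are 2-connected, because they have no separating clique of size $0$ or $1$.

We claim that $G_n$ is planar. For each non-adjacent pair in $B_n$, pick a finite subgraph of $G$ in which joining that pair creates an $F$ minor. Extend the union of $G_n$ and these subgraphs to a finite edge-maximal $F$-minor-free graph $G'$. No edge is added within $B_n$, so $G'[B_n]=G_n$. Since $B_n$ is prime, it lies on one side of each pasting in Theorem~\ref{Wagner}, and hence within one of the graphs from which $G'$ is built. That graph has more than $8$ vertices, so it is planar.

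By Theorem~\ref{DS} we can draw $G[B]$ in the sphere. Apply Proposition~\ref{planar} to the induced drawings of the $G_n$. For tightness we only need to consider $k=3$ and a triangle $T$, which lies in some $G_n$. As $G_n-T$ is connected, one side of $T$ is a face of $G_n$. Thus $T$ has a lift.
\end{proof}

\begin{lemma}\label{piece}
Let $D\subseteq V(G)$ be connected, and suppose that $K:=N(D)$ is a small clique. Then there is a locally prime set $B$ with $K\subsetneq B\subseteq K\cup D$ such that the neighbourhood of each component of $G[D\sm B]$ is a small clique.
\end{lemma}
\begin{proof}
A \emph{connector} for a finite set $X$ is a minimal connected set $Z$ with $X\subseteq N(Z)$. Every connected set whose neighbourhood includes $X$ contains a connector, and connectors are finite. We first prove:
\claim{grow}{Let $A$ be a finite prime set, and let $Z$ be a connector for $X\subseteq A$ that is disjoint from $A$. If $X=A$, or if $X$ is not a small clique, then $A\cup Z$ is prime.}
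Suppose that $G[A\cup Z]-S$ has at least two components for some small clique $S\subseteq A\cup Z$. At most one of them meets $A$, so some component $Y$ lies in $Z$. If $S$ misses $Z$, then $Y=Z$ and so $X\subseteq S$. This forces $X=A=S$, and there is no second component. So $S$ meets $Z$. Now $Z\sm Y$ is connected, since a path in $Z$ can only enter and leave $Y$ through the clique $S\cap Z$. Moreover, a vertex of $X$ with a neighbour in $Y$ lies in $S$, and so has a neighbour in $S\cap Z\subseteq Z\sm Y$. This contradicts the minimality of $Z$, proving \eqref{grow}.

The clique $K$ is prime, and unions of chains of locally prime sets are locally prime. By Zorn's lemma there is a maximal locally prime set $B$ with $K\subseteq B\subseteq K\cup D$. Applying \eqref{grow} with $X=A=K$ and $Z\subseteq D$ shows that $B\ne K$.

Let $D'$ be a component of $G[D\sm B]$, so that $N(D')\subseteq B$. If $N(D')$ is not a small clique, then it has a finite subset $X$ that is not one either. Let $Z\subseteq D'$ be a connector for $X$. Each finite subset of $B$ lies in a finite prime set $A$ with $X\subseteq A\subseteq B$, and $A\cup Z$ is prime by \eqref{grow}. So $B\cup Z$ is locally prime, contrary to the choice of $B$.
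\end{proof}

\section{The universal graph}\label{sec U}

We obtain $U$ by pasting copies of $Q$ in every possible way. The copies carry labels, whose only purpose is to ensure that an unused copy is always available.

\begin{definition}\label{def U}
Let $U_0$ be the empty graph. Given $U_n$, consider all pairs $(\varphi,i)$, where $\varphi$ is a bijection from a small clique of $Q$ to a small clique of $U_n$, and $i\in\N$. For each pair, paste a new copy of $Q$ onto $U_n$ by identifying each vertex $x$ in the domain of $\varphi$ with $\varphi(x)$, and give the other vertices of this copy the \emph{label}~$i$. Call the result $U_{n+1}$, and let $U:=\bigcup_n U_n$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $U$ is countable. Each of its finite subgraphs lies in a graph built from copies of $Q$ by finitely many pastings along small cliques, so $U$ is $F$-minor-free by Observation~\ref{paste}.

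Let $G$ be a countable $F$-minor-free graph. We may assume that $G$ is edge-maximal and that $V(G)\subseteq\N$. Consider the pairs $(A,M)$ such that
\begin{enumerate}
\item[(a)] $A\subseteq V(G)$, and the neighbourhood of each component of $G-A$ is a small clique;
\item[(b)] $M$ is a tight model of $G[A]$ in $U$ that uses only vertices with labels in $A$.
\end{enumerate}
Order them by extension. There is such a pair with $A=\emptyset$. The union of a chain of pairs clearly satisfies (b). It satisfies (a) too: if $D$ is a component of $G$ minus the union, then each finite subset of $N(D)$ lies in some set $A$ of the chain, hence in the neighbourhood of the component of $G-A$ containing $D$, and so is a small clique. By Zorn's lemma there is a maximal pair $(A,M)$. It remains to show that $A=V(G)$.

If not, let $D$ be a component of $G-A$, let $K:=N(D)$, and take $B$ from Lemma~\ref{piece}. Then $A\cup B$ satisfies (a). By Lemma~\ref{tight}, $G[B]$ has a tight model $M'$ in $Q$. The small clique $K=A\cap B$ thus has a lift $K_Q\subseteq Q$ with respect to $M'$, and a lift $K_U\subseteq U$ with respect to $M$. Let $\varphi\colon K_Q\to K_U$ match the two copies of each vertex of $K$, and pick $i\in B\sm A$. As $K_U$ lies in some $U_n$, a copy of $Q$ was pasted for the pair $(\varphi,i)$. Regard $M'$ as a model in this copy.

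The vertices of the copy outside $K_U$ have label $i\notin A$, so $M$ avoids them. Hence $M_u$ meets $M'_v$ exactly when $u=v\in K$. Merge $M_v$ with $M'_v$ for each $v\in K$, and keep all other branch sets of $M$ and $M'$. No edge of $G$ joins $A\sm K$ to $B\sm K$, so every edge and every small clique of $G[A\cup B]$ lies in $A$ or in $B$. We have therefore obtained a tight model of $G[A\cup B]$ that extends $M$, and whose new vertices have label $i\in B$. This contradicts the maximality of $(A,M)$.
\end{proof}

\section{Further remarks}

Proposition~\ref{planar} also yields the theorem of Diestel and K\"uhn.

\begin{corollary}[\cite{DK}]
Every countable planar graph is a minor of $P$.
\end{corollary}
\begin{proof}
By Theorem~\ref{DS} it suffices to treat an infinite graph $G$ that is edge-maximal subject to being planar. Planarity is preserved by joining two components, and by joining two neighbours of a vertex $v$ that lie in different components of $G-v$. So $G$ is 2-connected. Enumerate its edges as $e_0,e_1,\dots$, pick a cycle $C_j$ through $e_0$ and $e_j$ for each $j\ge1$, and apply Proposition~\ref{planar} to the graphs $G_n:=C_1\cup\dots\cup C_n$ in a fixed drawing of $G$.
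\end{proof}

Our graph $U$ has vertices of infinite degree. We have not reproved the separate result of \cite{Geo} that the universal graphs can be chosen with bounded maximum degree.

\end{document}
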